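# A short proof of the Pilaud–Pocchiola duality for multitriangulations and pseudotriangulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pilaud and Pocchiola proved that multitriangulations and pointed pseudotriangulations are dual to pseudoline arrangements with contact points on a fixed support. We give a short, self-contained proof. For multitriangulations, both directions follow from the recurrence for the longest chain in a grid, and the decomposition into stars comes out as a corollary. For pseudotriangulations, the proof consists of Euler's formula and pigeonhole arguments.

## 1. The theorem

Let $k\ge1$, and let $P$ be a set of $n\ge 2k+1$ points in the plane, no three collinear. An *edge* is a segment joining two points of $P$.

**Duality.** An oriented line has a direction $\theta$ and a signed distance $d$ to the origin. Unoriented lines form the Möbius strip $\mathcal M=\mathbb R^2/(\theta,d)\sim(\theta+\pi,-d)$. A *pseudoline* is the image in $\mathcal M$ of the graph of a continuous function $g$ that is *antiperiodic*: $g(\theta+\pi)=-g(\theta)$. The lines through a point $t$ form the pseudoline $t^*$, given by
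$$f_t(\theta)=\langle t,(-\sin\theta,\cos\theta)\rangle .$$
For distinct $p,q\in P$, the pseudolines $p^*$ and $q^*$ cross once, at the *node* $pq$. The $k$ smallest and the $k$ largest of the numbers $f_p(\theta)$, $p\in P$, trace the *first $k$ levels*. The other $n-2k$ trace the set $P^{*k}$.

An *arrangement* $\Lambda$ supported by $P^{*k}$ is a set of pseudolines with union $P^{*k}$, any two of which meet finitely often and cross exactly once. Their other common points are *contacts*. Put
$$E(\Lambda)=\{pq:\ \text{the node } pq \text{ is not a crossing of }\Lambda\}.$$
As in [PP, §4.2], this includes the edges whose nodes lie on the first $k$ levels.

**Multitriangulations.** Let $P$ be in convex position. An *$r$-crossing* is a set of $r$ pairwise crossing edges. A *$k$-triangulation* is an inclusion-maximal edge set with no $(k+1)$-crossing. An *$r$-star* $S$ consists of the edges $s_is_{i+r}$, $i\in\mathbb Z_{2r+1}$, where $s_0,\dots,s_{2r}\in P$ are in counterclockwise order. Its dual $S^*$ is the set of lines that pass through a vertex of $S$ and weakly separate the two edges of $S$ at that vertex.

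**Pseudotriangulations.** A *pseudotriangle* $\Delta$ is a simple polygon with exactly three convex angles. Its dual $\Delta^*$ is the set of its *tangents*. These are the lines through a convex vertex that weakly separate the two edges there, and the lines through a reflex vertex that do not strictly separate them. An edge set is *pointed* if the edges at each point lie in an angle smaller than $\pi$. A *pseudotriangulation* of $P$ is a pointed, crossing-free edge set, with no isolated point, that decomposes the convex hull of $P$ into pseudotriangles.

**Theorem** (Pilaud–Pocchiola [PP, Theorems 23 and 16]).

**(A)** *If $P$ is in convex position, then $\Lambda\mapsto E(\Lambda)$ is a bijection from the arrangements supported by $P^{*k}$ to the $k$-triangulations of $P$. Its inverse is $T\mapsto\{S^*: S\subseteq T \text{ a $k$-star}\}$.*

**(B)** *For every $P$, the map $\Lambda\mapsto E(\Lambda)$ is a bijection from the arrangements supported by $P^{*1}$ to the pseudotriangulations of $P$. Its inverse is $T\mapsto\{\Delta^*:\Delta\text{ a bounded face of }T\}$.*

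### Earlier proofs

The proofs of (A) in [PP] and in Stump's paper [St] assume the structure theorem of Pilaud and Santos [PS], which decomposes a $k$-triangulation into stars. Nakamigawa [N] has recently extended the theory of star decompositions, also building on [PS].

Two other routes give the bijection in (A) in the language of pipe dreams. Rubey [R] uses a detailed analysis of chute moves. Serrano and Stump [SS] deduce it from the Knutson–Miller duality between antidiagonals and pipe dreams [KM], which Jia and Miller [JM] proved combinatorially. This last route is the shortest I know. It needs two inequalities for reduced diagrams, a case analysis that reroutes a chain around a double crossing [JM, Proposition 12], and both the rank and the subword descriptions of Bruhat order.

For (B), [PP] takes one direction from Pocchiola and Vegter [PV]. For the other it offers three arguments: geometric flips, two "witness" constructions together with Streinu's characterization [S], and winding numbers.

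### What is new

The contribution is the proof, which assumes none of the results above.

- For (A), we compute crossings in an *arbitrary* edge set by sorting. One induction (Lemma 1) then gives both directions. No flips, chute moves, rerouting or Bruhat order are needed. The edge count and the stars are consequences.
- For (B), a pigeonhole argument replaces the theorem on common tangents of pseudotriangles. A single count gives both crossing-freeness and pointedness.

Several ingredients are borrowed. The sorting rule in §3 is the usual Demazure product. Lemma 1 is a form of the 0–1 network for longest common subsequences of Krusche and Tiskin [KT]; for reduced diagrams, compare [JM, Proposition 9 and Lemma 11]. Lemma 3 is the standard angle count [S, RSS]. Counting crossings to exclude double crossings appears in [St]. The count in §4.2 is a version of the witness method of [PP] that needs no perturbation.

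The proof occupies §§2–4. An independent appendix gives short proofs of the flip and enumeration theorems of [PP].

## 2. Strands

Let $E$ be any edge set. Follow the graphs of the functions $f_p$ from left to right, switching between $f_p$ and $f_q$ at their intersections exactly when $pq\in E$. This produces $n$ functions on $\mathbb R$, the *strands* of $E$. They touch at the nodes in $E$ and cross at all other nodes.

The images of the strands in $\mathcal M$ are closed curves, the *curves* of $E$. Several strands may give the same curve. A strand is the only one giving its curve exactly when it is antiperiodic.

Let $B$ be the set of edges whose line has fewer than $k$ points of $P$ on one side. Their nodes are those on the first $k$ levels. If $E\supseteq B$, then the $k$ lowest and the $k$ highest strands cross nothing. Call them *outer*. The $n-2k$ *inner* strands trace $P^{*k}$.

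Fix a half-turn $[\theta_0,\theta_0+\pi]$ with no node at $\theta_0$. Call $E$ **good** if $E\supseteq B$ and any two inner strands cross exactly once during this half-turn. Their order is then reversed, so each satisfies $g(\theta_0+\pi)=-g(\theta_0)$ and is antiperiodic. Thus they form an arrangement supported by $P^{*k}$. Conversely, any such arrangement $\Lambda$ consists of the inner strands of $E(\Lambda)$.

So $\Lambda\mapsto E(\Lambda)$ is a bijection onto the good sets, and every good set has size
$$\binom n2-\binom{n-2k}2=k(2n-2k-1).\tag{1}$$
It remains to identify the good sets and their inner curves.

## 3. Proof of (A)

In convex position, a line turning about one point of $P$ meets the others in cyclic order. Hence the statement depends only on that order, and we may choose the positions of the points.

### 3.1. Sorting computes crossings

Put point $i$ at $(i,i^2)$ for $1\le i\le n$, and let $\theta$ run from $-\pi/2$ to $\pi/2$. The edge $ab$ has slope $a+b$. So the graphs $f_1,\dots,f_n$ start in this order from bottom to top, each meets the others in increasing order of index, and they end in reverse order. Give the label $i$ to the strand that starts on $f_i$.

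Given $E$, build $\bar E\supseteq E$ and its strands from left to right by one rule:

> Put a node in $\bar E$ if it is in $E$, or if the two strands arriving there have already crossed.

No two strands of $\bar E$ cross twice in the half-turn. If $E$ already has this property, then $\bar E=E$.

**Lemma 1.** *Let $1\le j<n$. Among the $j$ strands of $\bar E$ that end highest, the number with label greater than $j$ equals the largest $r$ for which $E$ has edges $a_1b_1,\dots,a_rb_r$ with*
$$a_1<\dots<a_r\le j<b_1<\dots<b_r.\tag{2}$$

*Proof.* Call a label *small* if it is at most $j$, and *large* otherwise. Call $f_1,\dots,f_j$ *rows* and $f_{j+1},\dots,f_n$ *columns*. A row meets the other rows first, then the columns in order. A column begins by meeting the rows in order. So the nodes $ab$ with $a\le j<b$ form a grid, which every row enters with a small label and every column with a large one. We must count the large labels that leave the grid on rows.

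Consider a node $ab$ of the grid. Let $x\in\{0,1\}$ indicate that the row arrives with a large label, and $y\in\{0,1\}$ that the column arrives with a small one. Define $x',y'$ in the same way on leaving, and let $e\in\{0,1\}$ indicate that $ab\in E$. The row arrives from below, so there are three cases.

- If $x=y=0$, the two strands have not crossed, so $x'=y'=e$.
- If $x=y=1$, they have crossed, so they switch graphs and $x'=y'=0$.
- If $x\ne y$, both labels are small or both are large, so $x'=x$ and $y'=y$.

In every case,
$$x'=\max(x,y,e)-y,\qquad y'=\max(x,y,e)-x.\tag{3}$$

Let $L(a,b)$ be the largest length of a chain (2) in $E$ with all $a_i\le a$ and all $b_i\le b$. Then $L(0,b)=L(a,j)=0$ and
$$L(a,b)=\max\{L(a,b-1),\ L(a-1,b),\ L(a-1,b-1)+e\}.\tag{4}$$
We claim that at every node $ab$ of the grid,
$$x'=L(a,b)-L(a-1,b),\qquad y'=L(a,b)-L(a,b-1).$$
By induction, or by the boundary values, the incoming values are
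$$x=L(a,b-1)-L(a-1,b-1),\qquad y=L(a-1,b)-L(a-1,b-1).$$
So (4) reads $L(a,b)=L(a-1,b-1)+\max(x,y,e)$, and (3) gives the claim. Summing $x'$ over the last column gives $L(j,n)$. ∎

**Corollary 2.** *A set $E\supseteq B$ has no $(k+1)$-crossing if and only if $\bar E$ is good.*

*Proof.* The $(k+1)$-crossings are the chains (2) with $r=k+1$ and $k<j<n-k$. For such $j$, the $j$ strands that end highest are the $k$ upper outer strands, whose labels exceed $j$, and $j-k$ inner strands. By Lemma 1, there is no chain of length $k+1$ for this $j$ exactly when these inner strands are those labelled $k+1,\dots,j$.

This holds for all such $j$ exactly when the inner strands end in reverse order. Since no two cross twice, that says $\bar E$ is good. ∎

**The good sets are the $k$-triangulations.** Let $T$ be a $k$-triangulation. An edge of $B$ lies in no $(k+1)$-crossing, so $T\supseteq B$, and $\bar T$ is good by Corollary 2. Every good set $E$ satisfies $\bar E=E$, so it has no $(k+1)$-crossing, again by Corollary 2. Maximality now gives $T=\bar T$, so $T$ is good.

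Conversely, a good set has no $(k+1)$-crossing, so it lies in some $k$-triangulation. Both have the size (1), so they are equal.

### 3.2. The inner curves are the duals of the stars

Now put $P$ on a circle, and let $T$ be a $k$-triangulation.

An inner strand describes a turning oriented line. The line avoids the first level, so it always cuts the circle in a proper chord. It pivots about one end of this chord while the other end moves counterclockwise. The two ends exchange roles whenever the chord is an edge of $T$.

After a half-turn the ends have exchanged places. Together they have travelled once around the circle, because a chord turns by half the total angle travelled by its ends. The pivot is again the same point, but it is now the opposite end of the oriented chord. So the number of changes of pivot is odd, say $2r+1$.

Start the half-turn at an edge of $T$, and name the stopping points $s_0,\dots,s_{2r}$ counterclockwise. The end that moves first visits $s_r,\dots,s_{2r},s_0$, and the other visits $s_0,\dots,s_r$. The edges met are
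$$s_0s_r,\quad s_0s_{r+1},\quad s_1s_{r+1},\quad s_1s_{r+2},\quad\dots$$
They form an $r$-star $S\subseteq T$, and the strand traces $S^*$. The edges $s_is_{i+r}$ with $1\le i\le r$ cross pairwise, so $r\le k$.

Each edge of $T\setminus B$ lies on two inner curves. Among the $kn$ edges of $B$, the $n$ edges with exactly $k-1$ points on one side lie on one inner curve, and the others on none. By (1), summing over the $n-2k$ inner curves gives
$$\sum(2r+1)=2k(n-2k-1)+n=(2k+1)(n-2k).$$
Hence $r=k$ for every inner curve.

Conversely, let $S\subseteq T$ be a $k$-star. No edge of $T$ joins $s_0$ to a point strictly between $s_k$ and $s_{k+1}$, since it would form a $(k+1)$-crossing with the edges $s_is_{i+k}$, $1\le i\le k$. The same holds at every vertex of $S$. So $S^*$ obeys the switching rule and is a curve of $T$. It is inner, because its generic lines have $k$ vertices of $S$ on each side. This proves (A). ∎

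## 4. Proof of (B)

Here $k=1$, the set $B$ consists of the hull edges, and good sets have $2n-3$ edges.

**Lemma 3.** *Let $E\supseteq B$ be pointed and crossing-free, with no isolated point. Then $E$ is a pseudotriangulation if and only if $|E|=2n-3$. In that case it has $n-2$ bounded faces.*

*Proof.* Each point has exactly one reflex angle, so there are $2|E|-n$ convex angles, all in bounded faces. If $E$ has $c$ components, Euler's formula gives $|E|-n+c$ bounded faces. For a pseudotriangulation, $c=1$ and $2|E|-n=3(|E|-n+1)$, which gives both counts.

Conversely, let $|E|=2n-3$. There are $3(n-2)$ convex angles and $n-3+c$ bounded faces. The outer boundary of a bounded face $F$ is a simple polygon $C$. It has at least three convex angles, and each contains a convex angle of $F$. Hence $c=1$, and every $F$ has exactly three convex angles.

If an edge entered the interior of $C$ from a vertex of $C$, then $F$ would have two angles at that vertex. Both would be convex if $C$ is convex there, and at least one would be convex otherwise. Either way $F$ would have a fourth convex angle. So there is no such edge. By connectedness, $F$ is the interior of $C$, and $C$ is a pseudotriangle. ∎

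### 4.1. Pseudotriangulations are good

Let $\Delta$ be a bounded face of a pseudotriangulation $T$. The tangents to $\Delta$ at a vertex $p$ form an arc of $p^*$, whose ends are the nodes of the two edges of $\Delta$ at $p$. No other edge of $T$ at $p$ has its node on this arc. Such an edge would either enter $\Delta$, or lie opposite a convex angle of $\Delta$ and violate pointedness.

Let $pq$ be an edge of $\Delta$, with $\Delta$ on the left of $p\to q$. As $\theta$ increases, the arc at $q$ ends at the node $pq$ and the arc at $p$ begins there, whether the angles are convex or reflex. So $\Delta^*$ obeys the switching rule and is a curve of $T$. It is inner, because a generic tangent at a convex vertex has points of $P$ on both sides.

Different faces give different curves, since the nodes at which $\Delta^*$ switches are the edges of $\Delta$. By Lemma 3 we have found $n-2$ inner curves, and there are only $n-2$ inner strands. So these are all the inner curves, and each comes from a single antiperiodic strand.

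Two antiperiodic strands cross at least once per half-turn. The total number of crossings per half-turn is
$$\binom n2-(2n-3)=\binom{n-2}2,$$
so each pair of inner strands crosses exactly once. Thus $T$ is good, and its arrangement consists of the curves $\Delta^*$.

### 4.2. Good sets are pseudotriangulations

Let $E$ be good. No point $p$ is isolated. Otherwise $f_p$ would be a strand with $n-1$ crossings per half-turn, whereas every strand has $n-3$ or none. By Lemma 3, it remains to show that $E$ is crossing-free and pointed.

Fix any point $t$ of the plane, and rotate an oriented line about $t$ through a full turn. Each $q\in P\setminus\{t\}$ lies on the line twice:

- once *ahead* of $t$, when $f_q-f_t$ changes from positive to negative;
- once *behind* $t$, when it changes from negative to positive.

For an inner strand $g$, the function $g-f_t$ is antiperiodic and not identically zero. So it passes from positive to negative values, possibly staying at zero in between. At the moment it becomes negative, $g$ leaves along a graph $f_q$ with $q$ ahead of $t$. In this situation say that $g$ *uses* $q$.

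The point $q$ is ahead only once per full turn, and only one strand then leaves along $f_q$. So the $n-2$ inner strands use different points. Therefore:
$$\text{for every } t,\text{ at most two points of } P \text{ are unused.}\tag{5}$$

**Crossing-free.** Let $t$ be interior to an edge $pq\in E$. When $q$ is ahead of $t$, the point $p$ is behind. The strand leaving along $f_q$ has just arrived along $f_p$, hence from below $f_t$. So $q$ is unused, and by symmetry so is $p$. Two edges crossing at $t$ would give four unused points, contradicting (5).

**Pointed.** Let $t\in P$. Then $t$ itself is unused. List cyclically the moments at which a neighbour of $t$ in $E$ lies on the rotating line. Suppose that "$p$ is behind" is followed directly by "$q$ is ahead". The strand leaving along $f_q$ at the second moment has followed $f_t$ since the first, when it arrived along $f_p$ from below. So $q$ is unused.

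By (5), the list passes from "behind" to "ahead" at most once. Hence the "ahead" moments are consecutive. The first of them is followed, a half-turn later, by a "behind" moment, so they all lie within less than a half-turn. These moments are the directions of the edges at $t$, so $E$ is pointed at $t$. This proves (B). ∎

**Remark.** No length or angle is measured in §4. It uses only sides of lines, Euler's formula, and the fact that a simple polygon has at least three convex vertices. So it also applies in the topological planes of [PP, §3.1], once the duals of the points involved are drawn as graphs.

## Appendix. Flips and enumeration

For completeness we prove [PP, Theorems 7, 11, 12 and 13]. These proofs condense the ideas of [PP] and are not used above.

Take the support of any arrangement in which no three pseudolines meet, and cut the strip along a cut $\chi$. Following the support from left to right defines a partial order $\prec$ on its nodes. Let $\mathcal A(V)$, assumed nonempty, be the set of arrangements on this support whose contacts include $V$. Call the other contacts *free*.

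If two pseudolines touch at $v$ and cross at $w$, *flipping* $v$ exchanges their pieces between $v$ and $w$. This keeps the endpoints and the total number of crossings, so the result is again an arrangement. The flip is *decreasing* if $w\prec v$, and *increasing* otherwise.

**The greedy arrangement.** Number the nodes compatibly with $\prec$. A decreasing flip lowers the sum of the numbers of the contacts. So decreasing flips of free contacts lead from any member of $\mathcal A(V)$ to one that admits none.

Admitting none means that, read from right to left, any two pseudolines cross at their first meeting outside $V$. This sorting rule determines a unique arrangement, the *greedy* arrangement $\Gamma_\chi(V)$. Hence the graph of increasing flips on $\mathcal A(V)$ is acyclic and connected, with $\Gamma_\chi(V)$ as its only source.

**The greedy flip property.** Let $v$ be a minimal node, let $\psi$ be the cut obtained by moving $v$ to the right end, and put $\Gamma=\Gamma_\chi(V)$.

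1. *If $v$ is a crossing of $\Gamma$, then $\Gamma_\psi(V)=\Gamma$, and no member of $\mathcal A(V)$ has a contact at $v$.*
2. *If $v$ is a contact of $\Gamma$, then $\Gamma_\psi(V\cup\{v\})=\Gamma$.*
3. *If $v$ is a free contact of $\Gamma$, then flipping it gives $\Gamma_\psi(V)$.*

The equalities in 1 and 2 hold because every free contact still precedes the corresponding crossing. The rest of 1 holds because no decreasing flip removes a contact at $v$.

For 3, label the pseudolines upwards at the left end. An arrangement is greedy exactly when the lower label is the smaller one at every free contact. The labels at $v$ are consecutive, say $i$ and $i+1$. Let these two pseudolines cross at $w$. Flip $v$ and read from $\psi$. The only change of labels is that $i$ and $i+1$ are exchanged after $w$. No free contact joins these two after $w$, all other comparisons are unaffected, and at $w$ the label $i$ is the lower one. This proves 3.

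**Enumeration.** Define a binary tree of coloured arrangements, with root $\Gamma_\chi(\varnothing)$ and all its contacts blue. An arrangement with a blue contact and no green one has two children, obtained from a minimal blue contact $v$. The left child colours $v$ red. The right child flips $v$, and colours the new contact blue if the flip is increasing for $\chi$, and green otherwise. We claim that *the all-red leaves list every arrangement exactly once*.

To each $\Lambda$ in the tree with no green contact we attach an initial set $I$ of nodes, with two properties. Its red contacts $R$ are its contacts in $I$. Also, $\Lambda$ is the greedy member of $\mathcal A(R)$ for the cut obtained by moving $I$ to the right end. Its *family* consists of all arrangements whose contacts in $I$ are exactly $R$.

At the root, $I=\varnothing$ and the family contains every arrangement. At an all-red leaf the family is $\{\Lambda\}$, since all arrangements have equally many contacts.

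To pass to the children, add to $I$, in order, the remaining nodes that precede $v$. They are crossings of $\Lambda$, so by 1 this changes neither the greedy arrangement nor the family. Then add $v$. By 2 and 3, both children are greedy for the new cut. The family splits between them according to whether $v$ is a contact.

The right child has a green contact exactly when its new contact lies in $I$. In that case its share of the family is empty. Indeed, $I$ is now a final set, so decreasing flips from a member of that share could never create a contact in $I$. Yet they would lead to the right child. This proves the claim.

The depth of the tree is at most the number of nodes of the support. Every vertex of the tree without a green contact leads by left steps to an all-red leaf, and the other vertices are leaves. So depth-first search lists all arrangements with polynomial delay and polynomial space. ∎
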